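\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}
\newcommand{\w}{\wedge}

\begin{document}
\title{Two invariant tori obstruct a disk-like global surface of section}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global surfaces of section, Reeb flows, Invariant tori}

\begin{abstract}
We give a short proof of van Koert's theorem that the tight three-sphere carries a Reeb flow for which no global surface of section has connected boundary.
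We rescale the standard contact form near two tori, so that two disjoint solid tori become invariant and their meridians become periodic orbits. Each of these solid tori must then contain a boundary orbit of every global surface of section.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a short proof of the following theorem of van Koert, \cite{vK}.

\begin{theorem}
\label{thm:main}
The standard, tight contact structure on $S^3$ is defined by a contact form for whose Reeb flow every global surface of section has at least two boundary components. In particular, no global surface of section for this flow is a disk.
\end{theorem}

The theorem is of interest because of the work of Hofer, Wysocki and Zehnder, \cite{HWZ}, who found a disk-like global surface of section for every dynamically convex contact form on $S^3$. It shows that their hypothesis cannot simply be dropped.

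The proof in \cite{vK} forms a book-connected sum of three contact open books, identifies the resulting contact manifold, and controls Seifert surfaces for the orbits in its various invariant sets.
Kim, Kim and van Koert, \cite{KKvK}, extended this method to force any given number of boundary components on integral homology spheres.
The simplest earlier proof that we know is due to Kuang, \cite[Proposition~2.6 and Theorem~5.7]{Ku}, and uses boundaries of toric domains. Kuang classifies the transverse curves on an invariant torus, and shows that the homology class cut out by a section is constant along a family of tori that avoids its boundary. A family in which the flow takes every direction must therefore contain a boundary orbit, and such families are obtained from a star-shaped profile curve containing semicircles.

The proof below needs no open books, no integrable system and no information on how a section meets a torus.
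We divide the standard contact form on $S^3\subset\C^2$ by any positive function that equals $|z_j|^2$ near the torus $|z_j|=1/2$, for $j=1,2$. The Reeb flow on this torus rotates $z_j$. This makes the solid torus $|z_j|\leq 1/2$ invariant, and it also provides a periodic orbit that bounds a disk inside that solid torus. The boundary of a global surface of section has to meet both disks, which a single orbit cannot do. The flow away from the two tori is never computed.

The ingredients are not new. The obstruction is a form of the linking condition in \cite{vK}, from which we also take the idea of placing unlinked orbits in separate invariant sets. Periodic orbits that are unlinked from a coordinate circle were used by Hryniewicz, Momin and Salom\~ao, \cite[Sections~1.2 and~4.1]{HMS}, to see in toric models that these two circles need not bound disk-like global surfaces of section. It is also standard that a contact vector field becomes a Reeb vector field after rescaling, wherever it is transverse to the contact structure. Our contribution is to combine these so that one torus suffices for each boundary orbit.

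Since the construction is local, it also gives the following statement, which for integral homology spheres is \cite[Theorem~1.1]{KKvK}.

\begin{observation}
\label{obs:general}
Let $(Y,\xi)$ be a closed, cooriented contact three-manifold, and let $n$ be a positive integer. Then $\xi$ is defined by a contact form for whose Reeb flow every global surface of section has at least $n$ boundary components.
\end{observation}

Section~\ref{sec:setup} contains the definition and the one lemma that we need. The theorem is proved in Section~\ref{sec:proof}. After that we prove the observation and write down a polynomial example; neither is used for the theorem.

\section{Setup}
\label{sec:setup}
Let $X$ be a smooth vector field without zeros on a closed, oriented three-manifold $Y$.

\begin{definition}
\label{def:gss}
A compact, connected, embedded surface $S\subset Y$ with interior $\mathring S$ is a {\bf global surface of section} for the flow of $X$ if
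\begin{description}
\item[(i)] each component of $\partial S$ is a periodic orbit;
\item[(ii)] $\mathring S$ is transverse to $X$;
\item[(iii)] each orbit in $Y\setminus\partial S$ meets $\mathring S$ in both forward and backward time.
\end{description}
\end{definition}

We use one fact from differential topology, \cite[Chapter~3, \S3]{GP}. Suppose that $Z$ is a cooriented hypersurface without boundary in an oriented manifold $U$, and that $Z$ is closed as a subset of $U$. Then a loop that bounds a disk in $U$ has algebraic intersection number zero with $Z$.

\begin{lemma}
\label{lemma:disk}
Let $S$ be a global surface of section, and let $D\subset Y$ be an embedded closed disk whose boundary is a periodic orbit. Then $\partial S$ meets $D$.
\end{lemma}

\begin{proof}
Otherwise $D$ lies in $U=Y\setminus\partial S$. The hypersurface $\mathring S=S\cap U$ is closed in $U$ and cooriented by $X$, so its intersection number with $\partial D$ is zero. But the orbit $\partial D$ meets $\mathring S$ by (iii), and every intersection is transverse and positive by (ii). This is a contradiction.
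\end{proof}

\section{Proof of the theorem}
\label{sec:proof}
Write $z_j=r_je^{i\phi_j}$ for the coordinates on the unit sphere $S^3\subset \C^2$. The standard, tight contact structure is the kernel of
$$
\alpha_0=r_1^2\,d\phi_1+r_2^2\,d\phi_2 .
$$
Since $r_1^2+r_2^2=1$, the solid tori
$$
V_1=\{r_1\leq 1/2\},\qquad V_2=\{r_2\leq 1/2\}
$$
are disjoint. Choose a smooth function $h:S^3\to(0,\infty)$ that equals $r_1^2$ near $\partial V_1$ and $r_2^2$ near $\partial V_2$. Then $\alpha=\alpha_0/h$ is a contact form with the same kernel as $\alpha_0$.

Near $\partial V_1$ we have
$$
\alpha=d\phi_1+(r_2/r_1)^2\,d\phi_2,
$$
so $\alpha(\partial_{\phi_1})=1$ and $\iota_{\partial_{\phi_1}}d\alpha=0$. Hence the Reeb vector field equals $\partial_{\phi_1}$ there. This has two consequences.
\begin{enumerate}
\item The torus $\partial V_1$ is a union of orbits. No orbit can cross it, so $V_1$ is invariant.
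\item The boundary of the disk $D_1=\{(w,\sqrt{1-|w|^2})~|~|w|\leq 1/2\}\subset V_1$ is a periodic orbit.
\end{enumerate}
Exchanging the indices, we see that $V_2$ is invariant and contains a disk $D_2$ bounded by a periodic orbit.

Now let $S$ be a global surface of section. By Lemma~\ref{lemma:disk}, for $j=1,2$ some component of $\partial S$ meets $D_j$. This component is an orbit, so it is contained in $V_j$. As $V_1$ and $V_2$ are disjoint, $S$ has at least two boundary components. \qed

\begin{remark}
Lemma~\ref{lemma:disk} only requires $\mathring S$ to be embedded as a closed subset of the complement of the boundary orbits. Theorem~\ref{thm:main} and Observation~\ref{obs:general} therefore also hold for Birkhoff sections, whose boundary may cover periodic orbits several times. In that case one counts distinct boundary orbits.
\end{remark}

\subsection{Other contact manifolds}
We prove Observation~\ref{obs:general}. Fix a contact form $\beta$ for $\xi$, and take $n$ disjoint knots transverse to $\xi$. For example, $n$ small circles $\{z=0,\ r=\text{const}\}$ in a Darboux chart with contact form $dz+r^2d\phi$ will do.
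By the neighborhood theorem for transverse knots, \cite[Example~2.5.16]{G}, each knot has a neighborhood with coordinates $(\theta,re^{i\phi})\in S^1\times\C$, where $r$ is small, in which the knot is $\{r=0\}$ and
$$
\xi=\ker(d\theta+r^2d\phi).
$$
For small $\varepsilon>0$, the sets $\{r\leq\varepsilon\}$ in these charts are disjoint solid tori $V_1,\ldots,V_n$.

Choose a smooth function $h:Y\to(0,\infty)$ that equals $|\beta(\partial_\phi)|$ near each $\partial V_j$. Near these tori we then have
$$
\beta/h=\pm(d\phi+r^{-2}d\theta),
$$
with Reeb vector field $\pm\partial_\phi$. As before, $V_j$ is invariant, and its meridional disk $\{\theta=0\}$ is bounded by a periodic orbit. By Lemma~\ref{lemma:disk}, every global surface of section has a boundary component in each $V_j$. \qed

\subsection{Some comments on a polynomial example}
The cutoff in the choice of $h$ can be avoided. For $0\leq c\leq 3$, consider the contact form
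$$
\alpha_c=f_c\,\alpha_0,\qquad f_c=1-c\,|z_1z_2|^2\geq 1/4 .
$$
Put $s_j=r_j^2$ and $p(s)=s-cs^2+cs^3$. Using $s_1+s_2=1$, we find
$$
\alpha_c=p(s_1)\,d\phi_1+p(s_2)\,d\phi_2,\qquad
d\alpha_c=ds_1\w\big(p'(s_1)\,d\phi_1-p'(s_2)\,d\phi_2\big),
$$
and $s_1p'(s_2)+s_2p'(s_1)=f_c$. The Reeb vector field is therefore
$$
R_c=f_c^{-2}\big(p'(s_2)\,\partial_{\phi_1}+p'(s_1)\,\partial_{\phi_2}\big),
\qquad\text{where }\ p'(s)=1-\tfrac c3+\tfrac c3(1-3s)^2 .
$$
For $c=3$, it equals $9\,\partial_{\phi_j}$ on the torus $s_j=1/3$. The proof of the theorem then applies to the disjoint solid tori $\{s_j\leq 1/3\}$. We conclude that the contact form
$$
\big(1-3|z_1z_2|^2\big)\,\alpha_0
$$
has the property stated in Theorem~\ref{thm:main}. This form is invariant under the standard torus action, so the conclusion can also be deduced from Kuang's criterion for toric domains, \cite[Theorem~1.3]{Ku}.

\begin{remark}
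This example is a borderline case in two ways. For $c<3$ we have $p'>0$, so $\phi_2$ grows at a constant positive rate along each orbit in $\{z_2\neq0\}$, and the disk $\{z_2\in[0,\infty)\}$ is a global surface of section. The existence of such a disk is thus not preserved under $C^\infty$-limits of contact forms.
For $c=3$, the sum $\phi_1+\phi_2$ still grows at a constant positive rate along each orbit in $\{z_1z_2\neq 0\}$. Hence the annulus $\{z_1z_2\in[0,\infty)\}$ is a global surface of section, and the least number of boundary components for this flow is exactly two.
\end{remark}

\end{document}
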